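# The filtering density of a Kolmogorov diffusion determines the observation path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the observation record is retained by the optimal filter of a diffusion satisfying the weak Hörmander condition. For Kolmogorov chains of length at least three, in any dimension, and for every bounded measurable non-constant scalar sensor of the position, the answer is all of it: the conditional law of the state at one time determines the entire past of the observations. For vector-valued, time-dependent sensors we identify the σ-algebra generated by the filter. For the kinetic model the same conclusion holds for the filtering density regarded as a function of both its endpoints, and it holds for a single starting point for three large classes of sensors. The proof combines velocity averaging with weak compactness in Wiener space.

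## 1 Introduction

The basic examples of diffusions satisfying the weak Hörmander condition are the Kolmogorov chains

$$dZ^1_t=Z^2_t\,dt,\quad\dots,\quad dZ^{n-1}_t=Z^n_t\,dt,\quad dZ^n_t=dW_t,\qquad Z_0=z\in\mathbb R^{nd},\tag{1.1}$$

where $n\ge2$ and $W$ is a $d$-dimensional Brownian motion. For $n=2$ this is the kinetic model. For $n=3$ it is the model with Brownian acceleration used in tracking. Suppose that the position $X=Z^1$ is observed through

$$dY_t=h(t,X_t)\,dt+dW'_t,\qquad Y_0=0,\tag{1.2}$$

where $W'$ is an independent $m$-dimensional Brownian motion. The filter $\pi^z_T$ is the conditional law of $Z_T$ given $\mathcal F^Y_T=\sigma(Y_t,\,t\le T)$. We denote its density by $\hat\Gamma(0,z;T,\cdot)$. For kinetic models with bounded sensors, Pascucci and Pesce [17] constructed this density, obtained the forward and backward filtering equations, and proved Gaussian bounds.

A filter is meant to replace the growing record $(Y_t)_{t\le T}$ by a summary, and it is a classical question how small that summary can be. For affine $h$, the $nd$ components of the conditional mean suffice [12]. Beneš [3] found nonlinear models with a similar property. The search for others led to the classification of estimation algebras, which is still in progress [18, 13]. In the negative direction, Hazewinkel, Marcus and Sussmann [9], Chaleyat-Maurel and Michel [5], and Ocone and Pardoux [16] ruled out smooth finite-dimensional recursive filters, for the cubic sensor or under Lie-algebraic hypotheses. See [6] for a recent quantum analogue. These theorems show that the filter is large, but they do not say which information it keeps and which it discards.

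We prove that for (1.1)–(1.2) it discards nothing. Let $h$ be scalar, bounded and measurable, and suppose that for almost every $t$ the function $h(t,\cdot)$ is not almost everywhere constant. Theorem 3.1 gives, up to null sets,

$$\sigma(\pi^z_T)=\mathcal F^Y_T\qquad\text{for every }n\ge3,\ d\ge1,\ T>0,\ z\in\mathbb R^{nd}.\tag{1.3}$$

Thus the minimal sufficient statistic for the present state is the whole observation path. Every earlier filter, every smoothing distribution and the backward filtering density are functions of the forward filtering density at the single time $T$. No regularity or genericity of $h$ is required. For instance, truncating a linear sensor at any level turns an $nd$-dimensional filter into one satisfying (1.3).

For the kinetic model and the same sensors, the kernel $\hat\Gamma(0,\cdot\,;T,\cdot)$ generates $\mathcal F^Y_T$. Theorem 3.4 shows that one starting point is enough for saturating, bearing and periodic sensors, and for most sensors of finite range.

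**Example.** Let $n=2$ and $d=m=1$, and let $h=h(x)$ have distinct limits $h_\pm$ at $\pm\infty$. Put $\ell_t(x,v)=(3T-t)v-3x$ and

$$M_\lambda(t)=\frac{1}{E[e^{\lambda\ell_t(Z_T)}]}\int_{\mathbb R^2}e^{\lambda \ell_t(\zeta)}\,\hat\Gamma(0,z;T,\zeta)\,d\zeta .$$

Then, with convergence in probability,

$$Y_t=\frac{h_++h_-}{2}\,t+\frac1{h_+-h_-}\lim_{\lambda\to\infty}\log\frac{M_\lambda(0)}{M_\lambda(t)},\qquad t\in[0,T].\tag{1.4}$$

Each past value of $Y$ is therefore stored in one direction of the tails of the density.

Here is the mechanism in the general case. Integrating the filter against an exponential displaces the signal by a polynomial. For $n\ge3$ we can make the displaced particle leave at high speed, come back to rest at a prescribed time $t$, and leave again. This is an effect of degeneracy: for a Brownian signal the available displacements are rays. During the stop, the sensor records the increment of $Y$ near $t$. For an arbitrary $h$, however, the rest of the trajectory produces much larger fluctuations, in every Wiener chaos. We average over $t$ and over the logarithm of the speed. A velocity averaging estimate, in the spirit of Golse, Lions, Perthame and Sentis [7], then bounds these fluctuations by the size of the term we want. We remove them by passing to a weak limit.

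We know of no earlier result of the form (1.3) in continuous-time filtering. Its closest relatives lie elsewhere. The signature of a path determines the path up to tree-like equivalence [8], and almost surely determines a Brownian path [15]. A driving rough path can be recovered from a flow observed at many times [2]. A time-dependent potential can be recovered from the initial-to-final map of the Schrödinger or heat equation [4, 1]. In (1.3) the datum is one normalized solution at one time, and the potential $h(t,x)\dot Y_t$ is white in time and does not decay.

Our results have limits. For $n=2$ and a fixed starting point we do not cover every sensor. Unlike [17], we do not treat correlated noises or variable diffusion coefficients. We also make no claim that the reconstruction is stable.

Section 2 sets up the tools in Wiener space and states the key result, Theorem 2.2. Section 3 contains the results on filtering. Theorem 2.2 is proved in Section 4 and Theorem 3.4 in Section 5. The notation is listed in Section 6.

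## 2 Exponential functionals of the observations

Throughout, $h:[0,T]\times\mathbb R^d\to\mathbb R^m$ is bounded and Borel. We realize $Y$ as the coordinate process under the Wiener measure $Q$, and we complete all σ-algebras. We write $(\cdot,\cdot)$ for the scalar product of $L^2(Q)$ and $\langle\cdot,\cdot\rangle$ for that of $H=L^2([0,T];\mathbb R^m)$. For $k\in H$ let

$$I(k)=\int_0^Tk\cdot dY,\qquad \mathcal E(k)=e^{I(k)-\|k\|^2/2},\qquad\text{so that}\quad(\mathcal E(g),\mathcal E(k))=e^{\langle g,k\rangle}.$$

An element of $L^r(Q)$, $r>1$, is determined by its pairings with the exponentials $\mathcal E(k)$; see [10]. In particular, a bounded sequence in $L^2(Q)$ converges weakly as soon as these pairings converge. Let $\mathbb B$ be the closed ball of radius $M=\sqrt T\sup|h|$ in $H$. With the weak topology it is a compact metrizable space.

The signal is defined on a separate space, with probability $\mathbf P$ and expectation $\mathbf E$. For a continuous curve $\gamma$ in $\mathbb R^d$ we set

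$$g_\gamma(s)=h(s,X_s+\gamma(s)),\qquad \bar h(s,x)=\mathbf E\,h(s,X_s+x).$$

Thus $g_\gamma$ is a random element of $\mathbb B$, and $\mathbf E\,\mathcal E(g_\gamma)$ is a Bochner integral in $L^2(Q)$. For $s>0$ the function $\bar h(s,\cdot)$ is the convolution of $h(s,\cdot)$ with a non-degenerate Gaussian density. Such convolutions are injective on $L^\infty$.

Some components of the sensor may carry no information. To discard them, define

$$N_t=\{e\in\mathbb R^m:\ e\cdot h(t,\cdot)\text{ is a.e. constant}\},\qquad H_h=\{k\in H:\ k(t)\perp N_t\text{ for a.e. }t\}.$$

The space $N_t$ is the kernel of the covariance matrix of $h(t,\xi)$ for a standard normal $\xi$. Hence the projection onto $N_t$ is Borel in $t$.

**Assumption 2.1.** $\mathcal H$ is a closed subspace of $L^2(Q)$ and $\mathcal G$ is a σ-algebra. There is a random variable $\varrho>0$ such that $\Psi/\varrho$ is $\mathcal G$-measurable for every $\Psi\in\mathcal H$.

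This assumption is in force in Sections 2 and 4. We study the closed subspace

$$\mathcal K=\{k\in H:\ I(k)\text{ is }\mathcal G\text{-measurable}\}.$$

Taking a quotient, we see that

$$\mathcal E(\eta),\,\mathcal E(\tilde\eta)\in\mathcal H\quad\Longrightarrow\quad\eta-\tilde\eta\in\mathcal K.\tag{2.1}$$

**Theorem 2.2.** *Let $q$ be continuous on $[0,T]$ and positive on $(0,T]$. Suppose that $\mathbf E\,\mathcal E(g_{qp})\in\mathcal H$ for every $\mathbb R^d$-valued polynomial $p$ of degree at most two. Then $H_h\subseteq\mathcal K$.*

The proof is given in Section 4. We now prepare a criterion for membership in $\mathcal K$. The first lemma is a form of the usual $L^2$ bound for Skorokhod integrals. It reduces estimates in all chaoses to an estimate in the first.

**Lemma 2.3.** *Let $\hat\mu$ be a probability measure, $g$ a measurable map with values in $\mathbb B$, and $A:H\to L^2(\hat\mu)$ a bounded operator. There is a unique $\Psi[A,g]\in L^2(Q)$ such that*

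$$(\Psi[A,g],\mathcal E(k))=\int (Ak)\,e^{\langle k,g\rangle}\,d\hat\mu,\qquad k\in H.$$

*Moreover $\|\Psi[A,g]\|^2\le(1+M^2)e^{M^2}\|A\|^2$.*

*Proof.* Regard $g^{\otimes r}$ as an element of $L^2(\hat\mu)\otimes H^{\otimes r}$, and let $f_r=(A^*\otimes\mathrm{id})g^{\otimes r}$. Then $\|f_r\|\le\|A\|M^r$ and $\langle f_r,k^{\otimes(r+1)}\rangle=\int(Ak)\langle k,g\rangle^rd\hat\mu$. With $I_r$ the multiple Wiener integral, take $\Psi[A,g]=\sum_{r\ge0}I_{r+1}(f_r)/r!$. Its squared norm is at most $\|A\|^2\sum_r(r+1)M^{2r}/r!$. ∎

**Definition 2.4.** A *family* consists of a probability space $(\Theta,\mu)$ and a measurable map $g=g(\theta,X)\in\mathbb B$ such that $\mathbf E\,\mathcal E(g(\theta,X))\in\mathcal H$ for every $\theta$. We put $\bar g=\mathbf Eg$ and $\hat\mu=\mu\otimes\mathbf P$.

For two sequences of maps we write $g_j\sim g_j'$ if $\int\langle k,g_j-g_j'\rangle^2d\hat\mu_j\to0$ for every $k\in H$. A bounded sequence $\Psi_j$ in $L^2(Q)$ is *asymptotically in* $\mathcal H$ if $(\Psi_j,\Phi)\to0$ for every $\Phi\perp\mathcal H$.

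**Lemma 2.5.** *Let $g_j\sim g_j'$ be families on $(\Theta_j,\mu_j)$, and let each $\lambda_j$ be a bounded measurable function on $\Theta_j$. If the operators $A_jk=\lambda_j\langle k,g_j'-g_j\rangle$ are uniformly bounded from $H$ to $L^2(\hat\mu_j)$, then $\Psi[A_j,g_j]$ is asymptotically in $\mathcal H$.*

*Proof.* The variable $\Psi_j=\int\lambda_j\,\mathbf E[\mathcal E(g_j')-\mathcal E(g_j)]\,d\mu_j$ belongs to $\mathcal H$. It equals $\Psi[A_j,g_j+r(g_j'-g_j)]$, where $r$ is an additional parameter, uniform on $[0,1]$. Hence $\Psi_j$ is bounded. By $g_j\sim g'_j$ and the Cauchy–Schwarz inequality, $(\Psi_j-\Psi[A_j,g_j],\mathcal E(k))\to0$ for every $k$. So $\Psi_j-\Psi[A_j,g_j]$ tends weakly to zero. ∎

**Proposition 2.6.** *Let $g_j$ be families, let $A_j:H\to L^2(\hat\mu_j)$ be uniformly bounded operators, and let $f\in H$. Suppose that:*

- *(a) $g_j\sim\bar g_j$;*
- *(b) for every $F\in C(\mathbb B)$, the sequence $\Psi[F(\bar g_j)A_j,g_j]$ is asymptotically in $\mathcal H$;*
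- *(c) $\int A_jk\,d\hat\mu_j\to\langle k,f\rangle$ for every $k\in H$.*

*Then $f\in\mathcal K$.*

*Proof.* Let $\nu_j$ be the law of $\bar g_j$, and define $S_jF\in H$ by $\langle k,S_jF\rangle=\int F(\bar g_j)A_jk\,d\hat\mu_j$. Then $\|S_jF\|\le C\|F\|_{L^2(\nu_j)}$. Since $C(\mathbb B)$ is separable, we may pass to a subsequence along which $\nu_j\to\nu$, and $S_jF\rightharpoonup SF$ for all $F\in C(\mathbb B)$. The map $S$ extends to a bounded operator from $L^2(\nu)$ to $H$, and $S1=f$.

*Step 1.* Put $e_k(\eta)=e^{\langle k,\eta\rangle}$. By (a) and (b), $\Psi[F(\bar g_j)A_j,g_j]$ converges weakly to some $\Psi_F\in\mathcal H$ with

$$(\Psi_F,\mathcal E(k))=\langle k,S(Fe_k)\rangle.\tag{2.2}$$

By (a), the elements $\int F(\bar g_j)\,\mathbf E\,\mathcal E(g_j)\,d\mu_j$ of $\mathcal H$ converge weakly to $\int F(\eta)\mathcal E(\eta)\,\nu(d\eta)$. Since $F$ is arbitrary and $\mathcal H^\perp$ is separable, $\mathcal E(\eta)\in\mathcal H$ for $\nu$-a.e. $\eta$.

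By (2.1), there is a fixed $c\in\mathcal K^\perp$ such that $\eta-c\in\mathcal K$ for $\nu$-a.e. $\eta$. For such an $\eta$ we have $\mathcal E(\eta)=\mathcal E(\eta-c)\mathcal E(c)$, and the first factor is $\mathcal G$-measurable. Therefore

$$\Psi/\mathcal E(c)\ \text{ is }\mathcal G\text{-measurable for every }\Psi\in\mathcal H.\tag{2.3}$$

*Step 2.* Let $\mathcal G_0=\sigma(I(k),\,k\in\mathcal K)\subseteq\mathcal G$. Let $S^\perp$ be $S$ followed by the projection onto $\mathcal K^\perp$. The σ-algebra $\mathcal G_0$ is independent of $(I(k))_{k\in\mathcal K^\perp}$. Hence the rule

$$J(U\otimes F)=U\,\big(I(S^\perp F)-\langle c,S^\perp F\rangle\big)$$

defines a bounded operator from $L^2(\mathcal G_0)\otimes L^2(\nu)$ to $L^2(Q)$. Write $k=k'+k''$ with $k'\in\mathcal K$ and $k''\in\mathcal K^\perp$. For elementary tensors $u$, and then for all $u$ by continuity,

$$E^Q[(Ju)\,\mathcal E(c)\mathcal E(k)]=e^{\langle c,k''\rangle}\big\langle k'',S\big(E^Q[u\,\mathcal E(k')]\big)\big\rangle .$$

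Take $u_F=F(\eta)\mathcal E(\eta-c)$, for which $E^Q[u_F\,\mathcal E(k')]=Fe_{k'}$. The right-hand side of (2.2) equals $e^{\langle c,k''\rangle}\langle k'+k'',S(Fe_{k'})\rangle$. Comparing pairings with the exponentials, we obtain

$$\Psi_F=\mathcal E(c)\big(E^Q[\Psi_F\mid\mathcal G_0]+Ju_F\big).$$

By (2.3), $Ju_F$ is $\mathcal G$-measurable. So is $J(Uu_F)=UJu_F$ for every bounded $\mathcal G_0$-measurable $U$. Since $u_1>0$, the functions $Uu_F$ span a dense subspace of $L^2(\mathcal G_0)\otimes L^2(\nu)$. Hence $J1$ is $\mathcal G$-measurable. This means that $S^\perp1\in\mathcal K\cap\mathcal K^\perp=\{0\}$, so $f\in\mathcal K$. ∎

## 3 The filtering problem

Given the signal, the law of $Y$ in (1.2) has density $\mathcal E(g_0)$ with respect to $Q$. So the law of $Y$ is equivalent to $Q$, and the Kallianpur–Striebel formula [11] reads

$$\pi^z_T(\varphi)=\frac{\rho^z(\varphi)}{\rho^z(1)},\qquad\rho^z(\varphi)=\mathbf E[\varphi(Z_T)\,\mathcal E(g_0)],\tag{3.1}$$

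whenever $\mathbf E|\varphi(Z_T)|<\infty$. We regard all the $\pi^z_T$ as functionals of the same path $Y$. Let $\mathcal H^z$ be the closure in $L^2(Q)$ of the space of all such $\rho^z(\varphi)$. Assumption 2.1 holds with $\mathcal H=\mathcal H^z$, $\mathcal G=\sigma(\pi^z_T)$ and $\varrho=\rho^z(1)$.

### 3.1 Arbitrary bounded sensors

Let $\mathcal F^h=\sigma(I(k),\,k\in H_h)$. If $N_t=\{0\}$ for a.e. $t$, then $\mathcal F^h=\mathcal F^Y_T$.

**Theorem 3.1.** *Consider (1.1)–(1.2) with $d,m\ge1$ and $h$ bounded and Borel.*

- *(i) If $n\ge3$, then $\sigma(\pi^z_T)=\mathcal F^h$ for every $z\in\mathbb R^{nd}$.*
- *(ii) If $n=2$, then $\sigma(\pi^z_T,\ z\in\mathbb R^{2d})=\mathcal F^h$.*

*Proof.* Since $X_s$ has a density for $s>0$, the projection $c$ of $g_0$ onto $H_h^\perp$ is deterministic. The factor $\mathcal E(c)$ cancels in (3.1), so every $\pi^z_T$ is $\mathcal F^h$-measurable.

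Let $u$ be an $\mathbb R^d$-valued polynomial of degree at most $n-1$. Integration by parts shows that $\int_0^Tu\cdot dW$ is an affine function of $Z_T$. We may therefore take $\varphi(Z_T)=\exp(\int_0^T u\cdot dW-\frac12\int_0^T|u|^2ds)$ in (3.1). By the Cameron–Martin formula $\rho^z(\varphi)=\mathbf E\,\mathcal E(g_\gamma)$, where $\gamma$ is the $n$-fold integral of $u$ from $0$. Hence

$$\mathbf E\,\mathcal E(g_{s^np})\in\mathcal H^z\qquad\text{for every polynomial }p\text{ with }\deg p\le n-1.\tag{3.2}$$

Part (i) now follows from Theorem 2.2 with $q(s)=s^n$.

For (ii), let $\mathcal G=\sigma(\pi^z_T,\ z\in\mathbb R^{2d})$ and let $X$ denote the position started from $0$. Starting from $z=(x,v)$ adds $x+sv$ to $X_s$. By (3.2), the closed span $\mathcal H$ of the spaces $\mathcal H^z$ contains $\mathbf E\,\mathcal E(g_p)$ for every quadratic polynomial $p$. Theorem 2.2 with $q=1$ will finish the proof once Assumption 2.1 is verified. For this it suffices to show that $\rho^z(1)/\rho^0(1)$ is $\mathcal G$-measurable.

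Let $\alpha,\beta$ be independent and uniform on the unit ball of $\mathbb R^d$. Let $\Phi^z_L\in\mathcal H^z$ be the mean of $\mathcal E(g_\gamma)$ over $(\alpha,\beta,X)$, where $\gamma(s)=x+sv+Ls^2(\alpha+s\beta)$. By estimate (4.2) below, $\Phi^z_L-\Phi^0_L\rightharpoonup0$ as $L\to\infty$. For $z=0$, the laws of $g_\gamma$ on $\mathbb B$ converge along a subsequence to some $\nu$. Then $\Phi=\int\mathcal E(\eta)\,\nu(d\eta)>0$ belongs to every $\mathcal H^z$. So all the ratios $\Phi/\rho^z(1)$ are $\mathcal G$-measurable, as required. ∎

We call an $\mathbb R^N$-valued statistic $S(Y)$ *differentiable* if, for any smooth paths $y_1,\dots,y_r$ vanishing at $0$, the random field $a\mapsto S(Y+\sum_ia_iy_i)$ has a $C^1$ modification. This includes the terminal values of SDEs driven by $Y$ whose coefficients are smooth with bounded derivatives [14].

**Corollary 3.2.** *Suppose that $\sigma(\pi^z_T)=\mathcal F^Y_T$, as is the case when $n\ge3$ and $N_t=\{0\}$ for a.e. $t$. Then:*

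- *(i) No proper sub-σ-algebra of $\mathcal F^Y_T$ yields the same conditional law of $Z_T$.*
- *(ii) The filters $\pi^z_t$, $t<T$, and the conditional law of $(Z_t)_{t\le T}$ given $\mathcal F^Y_T$ are Borel functions of $\pi_T^z$.*
- *(iii) $\pi^z_T$ is not a Borel function of any finite-dimensional differentiable statistic.*

*Proof.* Parts (i) and (ii) are immediate. If (iii) failed, then $Y=\Xi(S(Y))$ a.s. for some Borel map $\Xi$. Take linearly independent $y_1,\dots,y_{N+1}$. By the theorems of Cameron–Martin and Fubini, for almost every $Y$ the $C^1$ modification of $a\mapsto S(Y+\sum_i a_iy_i)$ is injective outside a null subset of $\mathbb R^{N+1}$. Near a point of maximal rank, however, this map does not depend on the last variable in suitable $C^1$ coordinates. This contradicts Fubini's theorem. ∎

**Remark 3.3.** The phenomenon also occurs for ergodic signals. For $z=0$, the variables $\tilde Z^i_t=e^{-(n-i+1/2)t}Z^i_{e^t}$ form a stationary, ergodic Ornstein–Uhlenbeck process satisfying the weak Hörmander condition. Observing $\tilde h(\tilde Z^1_t)$ in white noise on $[0,T]$ is equivalent to (1.2) on $[0,e^T]$ with

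$$h(s,x)=\mathbf 1_{\{s\ge1\}}\,s^{-1/2}\,\tilde h(s^{1/2-n}x).$$

Hence, for $n\ge3$, the filter of $\tilde Z_T$ determines the observations for every bounded scalar $\tilde h$ that is not a.e. constant.

### 3.2 The kinetic model with one starting point

We now take $n=2$ and allow a bounded Borel force $b$:

$$dX_t=V_t\,dt,\qquad dV_t=b(t,X_t,V_t)\,dt+dW_t,\qquad(X_0,V_0)=z.\tag{3.3}$$

By Girsanov's theorem, (3.3) has a weak solution that is unique in law. Formula (3.1) remains valid.

**Theorem 3.4.** *Let $h:\mathbb R^d\to\mathbb R$ be bounded and Borel. For the model (3.3), (1.2) we have $\sigma(\pi^z_T)=\mathcal F^Y_T$ for every $z$ in each of the following cases.*

- *(i) The force $b$ is arbitrary, and for some sequence $\lambda_j\to\infty$ the functions $h(\lambda_j\,\cdot)$ converge to a function $\eta$ that is not a.e. constant. The convergence is either locally uniform on an open set of full measure on which $\eta$ is continuous or, if $d=1$, weak-$*$ in $L^\infty$.*
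- *(ii) $b=0$, $d=1$, and $\limsup_{L\to\infty}L^{-1}\int_{-L}^L|h*\psi|^2dx>0$ for some $\psi\in L^1$ with $\int\psi=0$.*
- *(iii) $b=0$, $h\in C_c^2(\mathbb R^d)$, and $h$ has non-zero integral along some line.*

*Formula (1.4) holds for every bounded Borel force $b$.*

Case (i) includes saturating sensors and the bearing $h(x)=\arg x$ in the plane. For $d=1$ it applies whenever $L^{-1}\int_0^L(h(x)-h(-x))\,dx$ does not tend to zero. It therefore covers an open and dense subset of $L^\infty(\mathbb R)$. Case (ii) includes all non-constant periodic sensors. For $d\ge2$, case (iii) includes every non-zero $h\in C_c^2$, by the Fourier slice theorem.

## 4 Proof of Theorem 2.2

### 4.1 Averaging estimates

For $G\in L^2([0,T]\times\mathbb R^d)$ let

$$\mathcal RG(\alpha,\beta)=\int_0^TG(s,\alpha+s\beta)\,ds .$$

A hat denotes the Fourier transform in the space variable, which for $\mathcal RG$ is $\alpha$. The first estimate below is the classical gain of half a derivative; compare [7].

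**Lemma 4.1.** *For $L>0$,*

$$\int_{|\beta|\le L}|\widehat{\mathcal RG}(\xi,\beta)|^2d\beta\le CL^{d-1}\min\{L,|\xi|^{-1}\}\int_0^T|\hat G(s,\xi)|^2ds.\tag{4.1}$$

*If $\phi:[0,T]\times\mathbb R^d\to\mathbb R^m$ is bounded and Borel, and $v,v'$ are Borel curves in $\mathbb R^d$, then*

$$\begin{aligned}\int_{|\alpha|,|\beta|\le1}\Big|\int_0^Tk(s)\cdot\big[\phi(s,L(\alpha+s\beta)+v'(s))-\phi(s,L(\alpha+s\beta)+v(s))\big]ds\Big|^2d\alpha\,d\beta\\ \le C\|\phi\|_\infty^2\int_0^T|k|^2\min\Big\{1,\frac{|v'-v|}{L}\Big\}ds.\end{aligned}\tag{4.2}$$

*The constant depends only on $d$ and $T$.*

*Proof.* We have $\widehat{\mathcal RG}(\xi,\beta)=\int_0^Te^{is\beta\cdot\xi}\hat G(s,\xi)\,ds$. The bound with $L^d$ is the Cauchy–Schwarz inequality. The other bound is Plancherel's identity in the component of $\beta$ along $\xi$.

For (4.2), put $\varepsilon=(v'-v)/L$. The times at which $|\varepsilon(s)|>1$ are handled by Cauchy–Schwarz. At the other times let

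$$\psi(s,x)=k(s)\cdot\phi(s,Lx+v(s))\,\mathbf 1_{\{|x|\le T+2\}},\qquad G(s,x)=\psi(s,x+\varepsilon(s))-\psi(s,x).$$

These times contribute $\mathcal RG(\alpha,\beta)$ to the inner integral. Since $|\hat G|^2\le2|\varepsilon||\xi||\hat\psi|^2$, estimate (4.1) with $L=1$ gives the claim. ∎

### 4.2 An Abel transform

**Lemma 4.2.** *Let $\phi$ be bounded and Borel on $\mathbb R$, let $0<\delta\le\delta_0$, and put $\Delta(w)=\phi(w^2+\delta)-\phi(w^2)$. The following hold with constants depending only on $\|\phi\|_\infty$ and $\delta_0$.*

*(i) For $0\le w_1\le w_2$ we have $|\int_{w_1}^{w_2}\Delta\,dw|\le C/(1+w_1)$. In particular the improper integral $\mathcal A_\delta\phi:=\int_{\mathbb R}\Delta\,dw$ exists, and $|\mathcal A_\delta\phi|\le C$.*

*(ii) For $a\in C^1_c(\mathbb R)$, $s\in\mathbb R$ and $\beta>0$,*

$$\Big|\int a(t)\,\beta\Delta(\beta(s-t))\,dt-a(s)\mathcal A_\delta\phi\Big|\le C\int\frac{|a'(t)|}{1+\beta|s-t|}\,dt .$$

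*(iii) For $R,\Lambda\ge2$, the function $\Delta_\Lambda=\Delta\mathbf 1_{[-\Lambda,\Lambda]}$ satisfies*

$$\int\min\{R,|\xi|^{-1}\}\,|\hat\Delta_\Lambda(\xi)|^2\,d\xi\le C\log(R\Lambda).$$

*(iv) If $\phi$ is continuous and $\mathcal A_\delta[\phi(x+\cdot)]=0$ for all $x$ and for a sequence $\delta\downarrow0$, then $\phi$ is constant.*

*Proof.* (i) The function $U(x)=\int_x^{x+\delta}\phi$ is bounded, and $\Delta(w)=\frac1{2w}\frac d{dw}U(w^2)$ for a.e. $w$. Integrate by parts on $w\ge1$, and use the boundedness of $\Delta$ on $[0,1]$.

(ii) Let $D(w)=\int_0^w\Delta$. The first integral equals $\int a'(t)D(\beta(s-t))\,dt$. By (i), $|D(w)-\frac12\operatorname{sgn}(w)\mathcal A_\delta\phi|\le C/(1+|w|)$. Finally $\frac12\int a'(t)\operatorname{sgn}(s-t)\,dt=a(s)$.

(iii) Write $\Delta_\Lambda=c\,\mathbf 1_{[0,1]}+\Phi'$ with $c=\int\Delta_\Lambda$ and $\Phi$ supported in $[-\Lambda,\Lambda]$. By (i), $|c|+|\Phi'|\le C$ and $|\Phi(w)|\le C/(1+|w|)$. The term $c\,\mathbf 1_{[0,1]}$ contributes at most $C\log R$. The term $\Phi'$ contributes at most

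$$\int|\xi||\hat\Phi|^2d\xi=C\int_{|w|\le\Lambda}\int_{|w'|\ge|w|}\frac{|\Phi(w)-\Phi(w')|^2}{|w-w'|^2}\,dw'dw\le C\int_{|w|\le\Lambda}\frac{dw}{1+|w|}.$$

In the last step we used $|\Phi(w)-\Phi(w')|\le C\min\{|w-w'|,(1+|w|)^{-1}\}$.

(iv) Let $\mathcal S_0$ be the class of functions whose Fourier transform is smooth and compactly supported away from the origin. For $\psi\in\mathcal S_0$ put $\psi_\Lambda(x)=\int_{-\Lambda}^\Lambda\psi(x-w^2)\,dw$. The hypothesis and (i) give

$$\int(\phi(x+\delta)-\phi(x))\,\psi_\Lambda(x)\,dx\to0\qquad\text{as }\Lambda\to\infty.$$

The function $\psi$ has an integrable primitive, so the integration by parts used in (i) shows that $\psi_\Lambda$ converges in $L^1$. The Fourier transform of the limit is $\hat\psi(\xi)\int e^{-i\xi w^2}dw$. The Fresnel integral is smooth and non-zero for $\xi\ne0$, so these limits exhaust $\mathcal S_0$.

It follows that the bounded function $\phi(\cdot+\delta)-\phi$ has spectrum in $\{0\}$ and is constant. The constant is zero because $\phi$ is bounded. Thus $\phi$ is continuous and has arbitrarily small periods. ∎

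### 4.3 Trajectories that stop at a given time

Fix a unit vector $\omega\in\mathbb R^d$ and $\delta\in(0,1]$. The random vector

$$\kappa(s,y)=\mathcal A_\delta\big[x\mapsto h(s,X_s+q(s)(y+x\omega))\big],\qquad y\in\mathbb R^d,$$

is bounded by a deterministic constant. For $R\ge2$ let

$$\mu_R(dt,d\beta)=\frac{dt\,d\beta}{T\beta\log R}\qquad\text{on }(0,T)\times[1,R].$$

Note that $\beta\to\infty$ in $\mu_R$-probability as $R\to\infty$. For a polynomial $p$ of degree at most two, set

$$g(s)=h\big(s,\ X_s+q(s)\,[\,p(s)+\beta^2(s-t)^2\omega\,]\big).\tag{4.3}$$

By the hypothesis of Theorem 2.2, this is a family with parameter $(t,\beta)$.

**Lemma 4.3.** *Let $\chi$ be bounded and Borel on $(0,T)$, let $F\in C(\mathbb B)$, and define*

$$Ak=\chi(t)\,F(\bar g)\;k(t)\cdot\kappa(t,p(t)).$$

*Then $\Psi[A,g]$, computed with the measure $\hat\mu_R$, is asymptotically in $\mathcal H$ as $R\to\infty$.*

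*Proof.* Let $g'$ be the family (4.3) with $p+\delta\omega$ in place of $p$. Then $(g'-g)(s)=\Delta(s,\beta(s-t))$, where $\Delta(s,\cdot)$ is as in Lemma 4.2 and has integral $\kappa(s,p(s))$. Put $G(s,w)=k(s)\cdot\Delta(s,w)\mathbf 1_{\{|w|\le(T+1)R\}}$. We substitute $\alpha=-\beta t$, and then use (4.1) in dimension one and Lemma 4.2(iii). For every signal path this gives

$$\int\beta^2\langle k,g'-g\rangle^2d\mu_R\le\frac1{T\log R}\int_{|\beta|\le R}\int_{\mathbb R}|\mathcal RG(\alpha,\beta)|^2d\alpha\,d\beta\le C\|k\|^2.\tag{4.4}$$

In particular $g'\sim g$. Let $A'k=\chi(t)F(\bar g)\,\beta\langle k,g'-g\rangle$. By Lemma 2.5, $\Psi[A',g]$ is asymptotically in $\mathcal H$. The operators $A$ and $A'$ are bounded uniformly in $R$. It therefore remains to prove that, for each $k\in H$,

$$\int a\,\big[\beta\langle k,g'-g\rangle-k(t)\cdot\kappa(t,p(t))\big]\,d\hat\mu_R\to0,\qquad a:=\chi(t)F(\bar g)e^{\langle k,g\rangle}.\tag{4.5}$$

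The bracket is bounded in $L^2(\hat\mu_R)$ by (4.4). Suppose that $a$ is replaced by a function that is $C^1_c(0,T)$ in $t$, with $t$-derivative bounded uniformly in $\beta$ and $X$. Then (4.5) follows from Fubini's theorem and Lemma 4.2(ii). So it suffices to approximate $a$ by such functions in $L^2(\hat\mu_R)$, uniformly in $R$.

Let $u(t,\beta)=\langle k,g\rangle$, which makes sense for all real $t$. For $L\le\beta\le2L$ and $|t|\le T+1$ we have $u(t,\beta)=\mathcal RG_L(-t\beta/L,\beta/L)$, where

$$G_L(s,w)=k(s)\cdot h\big(s,X_s+q(s)[p(s)+L^2w^2\omega]\big)\,\mathbf 1_{\{|w|\le4T+2\}} .$$

The $L^2$ norm of $G_L$ is at most $C\|k\|$. We apply (4.1) and the inequality $|e^{i\theta}-1|^2\le2|\theta|$, and sum over the $O(\log R)$ dyadic values of $L$. This yields

$$\int|u(t+\varepsilon,\beta)-u(t,\beta)|^2d\mu_R\le C|\varepsilon|\,\|k\|^2,\qquad|\varepsilon|\le1 .$$

By Jensen's inequality the same bound holds for $\langle k,\bar g\rangle$. By the Stone–Weierstrass theorem, $F$ is a uniform limit of polynomials in finitely many linear functionals. Hence $a$, extended by zero outside $(0,T)$, is continuous in mean square under translations in $t$, uniformly in $R$. Mollifying in $t$ and cutting off near $0$ and $T$ gives the required approximation. ∎

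### 4.4 Conclusion of the proof

The family (4.3) need not satisfy condition (a) of Proposition 2.6. We enforce it by a second displacement, which is small at time $t$ and large elsewhere.

Fix $y\in\mathbb R^d$ and a bounded Borel function $\chi$. Let $\alpha_0,\alpha_1$ be additional independent parameters, uniform on the unit ball of $\mathbb R^d$. For $N\in\mathbb N$ put

$$t_N=N^{-2}\lfloor N^2t\rfloor,\qquad p_N(s)=y+N(s-t_N)(\alpha_0+s\alpha_1).$$

Let $g_N$ be the family (4.3) with $p=p_N$. Its parameter is $(t,\beta,\alpha_0,\alpha_1)$, where $(t,\beta)$ has law $\mu_R$. Let

$$A_Nk=\chi(t)\,k(t)\cdot\kappa(t,p_N(t)).$$

These operators are bounded uniformly in both $N$ and $R$. We check the hypotheses of Proposition 2.6 for a suitable choice $R=R_N$.

*Condition (a).* Fix $t$, $\beta$ and two independent signal paths $X,X'$. Apply (4.2) in the variables $(\alpha_0,\alpha_1)$, with $L=N$ and

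$$\phi(s,x)=h\big(s,q(s)[y+\beta^2(s-t)^2\omega+(s-t_N)x]\big),\qquad v(s)=\frac{X_s}{q(s)(s-t_N)},$$

and with $v'$ defined in the same way from $X'$. The mean of $\langle k,g_N-\bar g_N\rangle^2$ is then at most

$$C\,\mathbf E\int_0^T\!\!\int_0^T|k(s)|^2\min\Big\{1,\frac{|X_s-X'_s|}{Nq(s)|s-t_N|}\Big\}\,ds\,dt .$$

This bound does not depend on $R$. It tends to zero as $N\to\infty$ by dominated convergence.

*Condition (b).* Fix $N$. For fixed $\alpha_0,\alpha_1$, the polynomial $p_N$ does not vary with $t$ on each of finitely many intervals. Apply Lemma 4.3 on each interval, and then use dominated convergence in $(\alpha_0,\alpha_1)$. We obtain

$$\lim_{R\to\infty}(\Psi[F(\bar g_N)A_N,g_N],\Phi)=0,\qquad F\in C(\mathbb B),\ \Phi\perp\mathcal H.$$

Take dense sequences $(F_i)$ in $C(\mathbb B)$ and $(\Phi_l)$ in $\mathcal H^\perp$. Choose $R_N$ so that these pairings have modulus at most $1/N$ for $i,l\le N$. By Lemma 2.3, $\|\Psi[F(\bar g_N)A_N,g_N]\|\le C\|F\|_\infty$ uniformly in $N$, so (b) follows.

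*Condition (c).* The convergence in Lemma 4.2(i) is uniform. Hence, for $t>0$,

$$\bar\kappa(t,y):=\mathbf E\kappa(t,y)=\mathcal A_\delta\big[x\mapsto\bar h(t,q(t)(y+x\omega))\big],$$

and this function is bounded and continuous in $y$. Since $p_N(t)=y+O(1/N)$, condition (c) holds with $f=T^{-1}\chi\,\bar\kappa(\cdot,y)$.

We conclude that $\chi\,\bar\kappa(\cdot,y)\in\mathcal K$ for all $\chi,y,\omega,\delta$. Let $k\in\mathcal K^\perp$. For almost every $t$ we have $k(t)\cdot\bar\kappa(t,y)=0$ for all rational $y$ and $\delta$ and all coordinate vectors $\omega$. By continuity this holds for all $y$. By Lemma 4.2(iv), $k(t)\cdot\bar h(t,\cdot)$ is constant. Injectivity of the Gaussian convolution gives $k(t)\in N_t$. Thus $\mathcal K^\perp\subseteq H_h^\perp$, which proves Theorem 2.2. ∎

## 5 Proof of Theorem 3.4

We take $\mathcal H=\mathcal H^z$ and $\mathcal G=\sigma(\pi^z_T)$. We fix $k\in\mathcal K^\perp$ and show that $k=0$.

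### 5.1 Sensors with a non-constant profile at infinity

Let $\gamma(s)=s^2(\alpha+s\beta)$ and $u=\gamma''$, and put $\ell(x,v)=u(T)\cdot v-u'\cdot x$. Since $b$ is bounded, $\ell(Z_T)-\int_0^Tu\cdot dW$ is bounded. Let $\mathbf P^\lambda$ and $\tilde{\mathbf P}^\lambda$ be the probabilities with densities proportional to $e^{\lambda\ell(Z_T)}$ and $e^{\lambda\int u\cdot dW}$, respectively. Then $\mathbf P^\lambda\le e^{C\lambda}\tilde{\mathbf P}^\lambda$.

Under $\tilde{\mathbf P}^\lambda$, the process $V-\lambda\gamma'$ is a Brownian motion plus a bounded term. So the event $\{\|X/\lambda-\gamma\|_{C^1}>\varepsilon\}$ has $\tilde{\mathbf P}^\lambda$-probability at most $C_\varepsilon e^{-c_\varepsilon\lambda^2}$. Therefore $X/\lambda\to\gamma$ in $C^1[0,T]$, in $\mathbf P^\lambda$-probability.

Suppose that $x_j\to\gamma$ in $C^1$. In the locally uniform case, Fubini's theorem shows that for a.e. $(\alpha,\beta)$ the point $\gamma(s)$ lies in the open set for a.e. $s$. Then $h(\lambda_jx_j)\to\eta\circ\gamma$ in the norm of $H$. In the weak-$*$ case the same convergence holds weakly in $H$ whenever $\gamma\ne0$. To see this, test against a continuous function supported in a compact interval on which $\gamma'\ne0$, and use $x_j(s)$ as the new variable. In both cases

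$$\frac{\rho^z(e^{\lambda_j\ell})}{\mathbf E\,e^{\lambda_j\ell(Z_T)}}=\mathbf E^{\lambda_j}\mathcal E(h(X))\rightharpoonup\mathcal E(\eta\circ\gamma).\tag{5.1}$$

By (2.1), the integral $\int_0^Tk(s)\,\eta(s^2(\alpha+s\beta))\,ds$ is a.e. constant in $(\alpha,\beta)$.

Let $\hat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\chi\in C_c^\infty(0,T)$. Define a Schwartz function $a(\alpha,\beta)$ by

$$\hat a(\xi,\zeta)=\hat\psi(\xi)\,\chi(\xi\cdot\zeta/|\xi|^2)\,\vartheta(\zeta),$$

where $\vartheta\in C_c^\infty$ equals $1$ on a large ball. Then $\int a=0$. For $s\in[0,T]$ we have $\hat a(\xi,s\xi)=\chi(s)\hat\psi(\xi)$, that is, $\int a(x-s\beta,\beta)\,d\beta=\chi(s)\psi(x)$. Integrating the constant above against $a$ gives

$$\int_0^T\chi(s)k(s)\int\eta(s^2x)\psi(x)\,dx\,ds=0 .$$

Let $\psi$ range over a countable $L^1$-dense subset of the admissible functions. If $k\ne0$, we find that $\eta$ has spectrum in $\{0\}$. Then $\eta$ is constant, contrary to the hypothesis. This proves (i).

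For (1.4), take $\gamma(s)=\frac12s^2(s-t)$, so that $\ell=\ell_t$. Now $h(X)\to h_-\mathbf 1_{[0,t]}+h_+\mathbf 1_{(t,T]}$ in the norm of $H$, in $\mathbf P^\lambda$-probability. Hence (5.1) holds strongly as $\lambda\to\infty$. It follows that $\log(M_\lambda(0)/M_\lambda(t))\to(h_+-h_-)Y_t-\frac t2(h_+^2-h_-^2)$ in probability.

### 5.2 Oscillating sensors

After a reflection if necessary, there are $L_j\to\infty$ such that $L_j^{-1}\int_{L_j}^{2L_j}|h*\psi|^2dx$ stays bounded away from zero. Let $\mathbb D$ be the ball of radius $\|h\|_\infty$ in $L^\infty(\mathbb R)$, with the weak-$*$ topology. Let $x$ be uniform on $[L_j,2L_j]$. Along a subsequence, the law of $h(x+\cdot)$ on $\mathbb D$ converges to a measure $\varpi$. This measure is translation invariant, and its support contains a non-constant function.

Fix $\chi\in C_c^1(0,T)$, $F_0\in C(\mathbb D)$ and $\delta\in(0,1]$. Let $t$ be independent of $x$ and uniform on a compact interval $J\subset(0,T)$ containing the support of $\chi$. Consider the curves

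$$\gamma(s)=x\Big(\frac{3s^2}{t^2}-\frac{2s^3}{t^3}\Big)=x-x\sigma^2,\qquad\sigma=\Big(1-\frac st\Big)\sqrt{1+\frac{2s}t},$$

which turn back at time $t$. By (3.2), $g_j=g_\gamma$ and $g'_j=g_{\gamma-\delta s^2}$ are families. Put

$$A_jk=\sqrt x\,\chi(t)\,F_0(h(x+\cdot))\,\langle k,g_j'-g_j\rangle .$$

The map $(x,t)\mapsto(3x/t^2,-2x/t^3)$ is injective, with Jacobian $6x/t^6$. So the law of $L_j^{-1}(3x/t^2,-2x/t^3)$ does not depend on $j$ and has a bounded, compactly supported density. By (4.2), the $A_j$ are uniformly bounded and $g_j'\sim g_j\sim\bar g_j$. Lemma 2.5 then gives condition (b) of Proposition 2.6.

For fixed $s>0$, the map $t\mapsto\sigma$ is an increasing diffeomorphism from $(0,\infty)$ onto $(-\infty,1)$. It vanishes at $t=s$, with derivative $\sqrt3/s$ there. By Lemma 4.2(ii), uniformly in $X$ as $x\to\infty$,

$$\sqrt x\int\chi(t)(g_j'-g_j)(s)\,dt=\frac{s\chi(s)}{\sqrt3}\,\mathcal A_{\delta s^2}[h(X_s+x-\cdot)]+o(1).$$

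The functional $\kappa_s(\eta)=\mathcal A_{\delta s^2}[\mathbf E\,\eta(X_s-\cdot)]$ is continuous on $\mathbb D$ by Lemma 4.2(i). Hence the bounded sequence $A_j^*1\in H$ converges pointwise, and so weakly, to

$$f(s)=\frac{s\chi(s)}{\sqrt3\,|J|}\int F_0\,\kappa_s\,d\varpi .$$

By Proposition 2.6, $f\in\mathcal K$.

Suppose that $k\ne0$. Letting $\chi$ vary, and letting $F_0$ range over a countable dense set, we find a time $s>0$ at which $\kappa_s$ vanishes on the support of $\varpi$ for all rational $\delta\in(0,1]$. The support is translation invariant. By Lemma 4.2(iv) and the injectivity of Gaussian convolution, it consists of constants. This contradiction proves (ii).

### 5.3 Sensors of finite range

Let $\omega$ be the unit direction of a line along which $h$ has non-zero integral, and let $y\in\mathbb R^d$. Take $\chi\in C_c(0,\infty)$ with $\int\chi\,d\tau=\int\tau\chi\,d\tau=0$. Choose $\varepsilon\in(0,T)$ so that $\chi$ is supported in $(0,1/(2\varepsilon))$. For $0\le\tau\le1/(2\varepsilon)$ and $\lambda\ge1$ set

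$$g^\tau(s)=h\big(X_s+s^2y+\lambda s^2(s\tau-1)\omega\big).$$

By (3.2), $\mathbf E\,\mathcal E(g^\tau)\in\mathcal H$. The function $g^\tau(s)$ and its $\tau$-derivatives vanish unless $\lambda s^2|s\tau-1|\le K$, where $K=C(1+\sup_s|X_s|)$ has all moments. Thus $\sup_\tau\|g^\tau\|\to0$ as $\lambda\to\infty$, and in particular $1\in\mathcal H$. We split

$$\mathcal E(g^\tau)=\mathcal E(g^\tau\mathbf 1_{[0,\varepsilon]})+\int_\varepsilon^T\mathcal E(g^\tau\mathbf 1_{[0,s]})\,g^\tau(s)\,dY_s\tag{5.2}$$

and integrate against $\lambda\chi(\tau)\,d\tau$.

On $[0,\varepsilon]$ only the times $s\le(2K/\lambda)^{1/2}$ contribute, and there $|\partial^i_\tau g^\tau(s)|\le C(\lambda s^3)^i$ for $i=1,2$. The map $\mathcal E:H\to L^2(Q)$ has bounded first and second derivatives on balls. Hence the second $\tau$-derivative of the first term in (5.2) has norm at most $CK^4\lambda^{-5/4}$. By the moment conditions on $\chi$, this term contributes $O(K^4\lambda^{-1/4})$.

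For $s\ge\varepsilon$, the substitution $r=\lambda s^2(s\tau-1)$ gives $\lambda\int|g^\tau(s)|\,d\tau\le C$ and

$$\lambda\int\chi(\tau)g^\tau(s)\,d\tau\to s^{-3}\chi(1/s)\int_{\mathbb R}h(X_s+s^2y+r\omega)\,dr .$$

Moreover $\mathcal E(g^\tau\mathbf 1_{[0,s]})\to1$ in $L^2(Q)$, uniformly in $\tau$ and $s$. By the Itô isometry, Minkowski's inequality and dominated convergence,

$$\lambda\int\chi(\tau)\,\mathbf E\,\mathcal E(g^\tau)\,d\tau\to I(f)\quad\text{in }L^2(Q),\qquad f(s)=s^{-3}\chi(1/s)\int_{\mathbb R}\bar h(s,s^2y+r\omega)\,dr .$$

Both $I(f)$ and $1$ belong to $\mathcal H$, so $f\in\mathcal K$.

The restriction of $\chi$ to $(1/T,\infty)$ can be any element of $C_c(1/T,\infty)$, because the moment conditions can be arranged on $(0,1/T)$. Hence, for a.e. $s$, we have $k(s)\int\bar h(s,s^2y+r\omega)\,dr=0$ for all rational $y$, and then for all $y$. As a function of $s^2y$, this integral is a Gaussian convolution of the non-zero bounded continuous function $x\mapsto\int h(x+r\omega)\,dr$. It therefore does not vanish identically, and $k=0$. This proves (iii). ∎

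## 6 Summary of notations

- $X=Z^1$ is the position. $\mathbf P$ and $\mathbf E$ refer to the signal, and $Q$ is the Wiener measure on observation paths.
- $\pi^z_T$ is the filter, $\hat\Gamma(0,z;T,\cdot)$ its density and $\rho^z$ the unnormalized filter.
- $H=L^2([0,T];\mathbb R^m)$, $\mathbb B$ is its ball of radius $\sqrt T\sup|h|$, and $H_h$ is the subspace on which the sensor is informative.
- $I(k)$ is the Wiener integral and $\mathcal E(k)$ its normalized exponential.
- $g_\gamma=h(\cdot,X+\gamma)$ and $\bar h(s,x)=\mathbf E\,h(s,X_s+x)$.
- $\mathcal H^z$ is the closed span of the $\rho^z(\varphi)$, and $\mathcal K$ is the space of $k$ for which $I(k)$ is $\mathcal G$-measurable.
- $\Psi[A,g]$, $\mathcal R$ and $\mathcal A_\delta$ are defined in Lemma 2.3, Section 4.1 and Lemma 4.2.
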